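\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\curve}{{\mathscr C}}
\newcommand{\SL}[1]{{\mathscr S}_{#1}}
\newcommand{\ip}[3]{\langle #1,#2\rangle_{\frac12,#3}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Cavity inverse problem: a short proof of the explicit formula
for the conformal mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the formula of Munnier and Ramdani which gives the
Laurent coefficients of the exterior Riemann map of a planar Lipschitz cavity
in terms of the Dirichlet-to-Neumann (DtN) map. We prove it by looking at one
function, the perturbation of a uniform field by the cavity. Outside the
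domain, this function is obtained from the DtN map by one application of the
jump relation. It also has an elementary expression in terms of the inverse
Riemann map. The formula follows by comparing the two at infinity. We also
restore a multinomial factor which is missing from the constants in the arXiv
version of the original statement.
\end{abstract}

%==============================================================================
\section{Introduction}
%==============================================================================

Let $\Gamma$ and $\gamma$ be two Lipschitz Jordan curves in
$\mathbb R^2\simeq\mathbb C$, whose interiors $\Omega$ and $\omega$ satisfy
$\overline\omega\subset\Omega$. Calder\'on's problem \cite{Cal80} asks for the
conductivity of $\Omega$, given voltages and currents on $\Gamma$. We deal with
the case where the conductivity is infinite in the cavity $\omega$ and equal to
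$1$ elsewhere. A voltage $f\in H^{\frac12}(\Gamma)$ then produces a potential
$u^f\in H^1(\Omega)$, characterized by
\begin{subequations}
\label{direct}
\begin{alignat}{2}
\Delta u^f&=0&\quad&\text{in }\Omega\setminus\overline\omega,\\
u^f&=f&&\text{on }\Gamma,\\
u^f&=\text{constant}&&\text{in }\omega,\\
\int_\gamma\partial_nu^f\dd\sigma&=0,\label{flux}
\end{alignat}
\end{subequations}
where the flux is taken from outside $\omega$. On each curve, $n$ is the unit
normal pointing to the unbounded side. Equivalently, $u^f$ is the unique
minimizer of the Dirichlet integral among the functions that have trace $f$ and
are constant in $\omega$. The Dirichlet-to-Neumann (DtN) map is
$\Lambda_\gamma f:=\partial_nu^f|_\Gamma$.

The cavity is described by the conformal mapping
\begin{equation}
\label{phi}
\phi(\zeta)=a_1\zeta+a_0+\sum_{m\geqslant1}a_{-m}\zeta^{-m},\qquad a_1>0,
\end{equation}
from $\{|\zeta|>1\}$ onto $\mathbb C\setminus\overline\omega$, and the inverse
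problem takes the following form: \emph{express the coefficients $a_k$ in terms
of $\Lambda_\gamma$.}

Munnier and Ramdani solved it with a closed formula \cite[Theorem~3.4]{MunRam17}.
Their argument has two stages. The first one leads from the DtN map to the
generalized P\'olya--Szeg\"o tensors (GPST) of the cavity. It uses a coupled
system of integral equations and two boundary interaction operators, which are
shown to be compact, mutually adjoint and, through an extremal problem in a
weighted Sobolev space, strictly contractive. The same approach is followed in
\cite{MunRam18} for several cavities. The second stage leads from the GPST to
$\phi$. There, an exterior Dirichlet problem is solved for every harmonic
polynomial, and all the tensors are computed as integrals over the unit circle.

Concerning this second stage, other routes are available. For an insulating
inclusion, Kang, Lee and Lim \cite{KanLeeLim15} had composed the multipole
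expansion of the potential with $\phi$, and obtained a recursion for the $a_k$
(see also Choi, Helsing and Lim \cite{ChoHelLim18}). Choi, Kim and Lim
\cite[Theorem~4.1]{ChoKimLim21} found a neater recursion, for $C^2$ boundaries
and both extreme conductivities. They rely on Faber polynomials and on the
series expansions of layer potential operators due to Jung and Lim
\cite{JunLim21}. Finite conductivities are treated by Choi, Helsing, Kang and
Lim \cite{ChoHelKanLim23}. All these formulae start from the tensors rather than
from the DtN map.

Our aim is to give a short proof of the whole theorem, both stages included, for
Lipschitz curves. Writing $\psi:=\phi^{-1}$, we consider the function
\begin{equation}
\label{V}
V(z)=z-a_0-a_1\psi(z)+\frac{a_1}{\,\overline{\psi(z)}\,},
\qquad z\in\mathbb C\setminus\overline\omega.
\end{equation}
It is harmonic, it equals $z-a_0$ on $\gamma$, and it vanishes at infinity. Far
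away, it is therefore a single layer potential on $\gamma$, and also one on
$\Gamma$. The first description shows that its coefficients at infinity are
GPST, and the second one expresses them with the DtN map. By \eqref{V}, they are
also the Laurent coefficients of $\psi$ and $1/\psi$, up to normalization. It
only remains to invert a series. We need no compactness or contraction argument,
no coupled system, no evaluation of boundary integrals over $\gamma$, and
neither Faber polynomials nor the Neumann--Poincar\'e operator.

The ingredients have precedents, and our contribution is the shortcut obtained
by combining them. Equation \eqref{bie} below is the analogue, for the ordinary
fundamental solution, of the boundary integral equation of Nachman \cite{Nac88}
and Novikov \cite{Nov88}. Polarization tensors are classically read at infinity
\cite{AmmKan07}, and this is how they are linked to $\phi$ in
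\cite{KanLeeLim15}. The function \eqref{V} is the textbook solution for a
conductor in a uniform field; it is also the case of degree one of the formulae
of \cite{JunLim21}. The relation between the GPST and the coefficients of $\psi$
(the first identity in \eqref{gen}) and the final inversion of the series are
already in \cite{MunRam17}.

One correction to the statement is needed. In the arXiv version of
\cite{MunRam17}, which is the one we have consulted and whose numbering we use,
the constants $C_\alpha$ lack a multinomial factor, and the printed formula
fails for $a_{-2}$. Theorem~\ref{thm:main} is the original statement with this
factor restored.

Section~\ref{sect:SL} fixes the notation and contains the only lemma of
potential theory that we need. The theorem is stated and proved in
Section~\ref{sect:MAIN}. In Section~\ref{sect:EX}, an example shows that the
correction cannot be dispensed with.

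%==============================================================================
\section{Boundary integral setting}
\label{sect:SL}
%==============================================================================
\subsection{Reminders on the single layer potential}

Functions are complex valued, and all the brackets are complex \emph{bilinear}.
Let $\curve$ be a Lipschitz Jordan curve, let $\langle\cdot,\cdot\rangle$ be the
duality between $H^{-\frac12}(\curve)$ and $H^{\frac12}(\curve)$, and set
$G(z):=-\frac1{2\pi}\log|z|$. If $v\in H^1_{\rm loc}(\mathbb R^2)$ is harmonic
off $\curve$, we write $[\partial_nv]_\curve\in H^{-\frac12}(\curve)$ for its
interior normal derivative minus its exterior one. By Green's formula, $v$ is
harmonic in the whole plane when this jump vanishes.

We take from McLean \cite[Chapters~6 and~8]{McL00} two standard facts, which are
already needed to state the theorem.
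\begin{enumerate}
\item For $\hat q\in H^{-\frac12}(\curve)$, the single layer potential
$\SL{\curve}\hat q(z):=\langle\hat q,G(z-\cdot)\rangle$ lies in
$H^1_{\rm loc}(\mathbb R^2)$, is harmonic off $\curve$, and satisfies
$[\partial_n\SL{\curve}\hat q]_\curve=\hat q$. Its trace on $\curve$ is denoted
by $\mathsf S_\curve\hat q$.
\item The operator $\mathsf S_\curve$ is an isomorphism from
$\widehat H(\curve):=\{\hat q\in H^{-\frac12}(\curve):\langle\hat q,1\rangle=0\}$
onto a closed subspace $H(\curve)$ such that
$H^{\frac12}(\curve)=H(\curve)\oplus\mathbb C$. For $q\in H(\curve)$, we write
$\hat q$ for its preimage in $\widehat H(\curve)$. The form
$$\ip{q}{p}{\curve}:=\langle\hat q,p\rangle,\qquad q,p\in H(\curve),$$
is symmetric, and $\ip{q}{\bar q}{\curve}$ is equivalent to the squared
$H^{\frac12}$ norm of $q$.
\end{enumerate}
Expanding $\log|1-\xi/z|$ in powers of $\xi$ and $\bar\xi$, where $\xi$ is the
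variable on $\curve$, we get for every $\hat q\in H^{-\frac12}(\curve)$ and
$|z|>\max_\curve|\xi|$:
\begin{equation}
\label{far}
\SL{\curve}\hat q(z)=\langle\hat q,1\rangle\,G(z)
+\sum_{m\geqslant1}\frac1{4\pi m}
\left(\frac{\langle\hat q,\xi^m\rangle}{z^m}
+\frac{\langle\hat q,\bar\xi^m\rangle}{\bar z^m}\right).
\end{equation}

\subsection{Recognizing a single layer potential}

The next lemma is classical. It will be used once on $\Gamma$ and once on
$\gamma$.

\begin{lemma}
\label{lem:SL}
Let $v\in H^1_{\rm loc}(\mathbb R^2)$ be harmonic off $\curve$ and tend to $0$
at infinity. Then $q:=v|_\curve$ belongs to $H(\curve)$, and we have
$\hat q=[\partial_nv]_\curve$ and $v=\SL{\curve}\hat q$.
\end{lemma}

\begin{proof}
Set $\hat r:=[\partial_nv]_\curve$. The function $h:=v-\SL{\curve}\hat r$ has no
jump, so it is harmonic in the plane. By \eqref{far},
$h=-\langle\hat r,1\rangle G+o(1)$ at infinity. Since the mean of $h$ over
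$\{|z|=\rho\}$ does not depend on $\rho$, we have $\langle\hat r,1\rangle=0$.
Hence $h$ tends to $0$ at infinity, and $h=0$.
\end{proof}

%==============================================================================
\section{The reconstruction formula}
\label{sect:MAIN}
%==============================================================================

Let $u_0^f$ be the harmonic extension of $f$ to $\Omega$, and let
$\Lambda_0f:=\partial_nu_0^f|_\Gamma$. By Green's formula and \eqref{flux}, both
$\Lambda_0$ and $\Lambda_\gamma$ are bounded from $H^{\frac12}(\Gamma)$ to
$\widehat H(\Gamma)$. The measurements thus define a bounded operator
$$\mathsf R:=\mathsf S_\Gamma(\Lambda_\gamma-\Lambda_0):H(\Gamma)\longrightarrow H(\Gamma),$$
which commutes with complex conjugation.

\subsection{From the DtN map to the exterior potential}

\begin{theorem}
\label{thm:DtN}
The operator $\Id+\mathsf R$ is invertible. If $g\in H(\Gamma)$ and
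$p\in H(\gamma)$ are such that $u_0^g-p$ is constant on $\gamma$, then
\begin{equation}
\label{same}
\SL{\gamma}\hat p=\SL{\Gamma}\hat w\quad\text{outside }\Omega,
\qquad\text{where }w=(\Id+\mathsf R)^{-1}\mathsf Rg.
\end{equation}
\end{theorem}

\begin{proof}
For $f\in H(\Gamma)$, Green's formula, \eqref{flux} and Dirichlet's principle give
$$\ip{\mathsf Rf}{\bar f}{\Gamma}
=\langle(\Lambda_\gamma-\Lambda_0)f,\bar f\rangle
=\int_\Omega|\nabla u^f|^2-\int_\Omega|\nabla u_0^f|^2\geqslant0,$$
so that $\Id+\mathsf R$ is invertible by the Lax--Milgram lemma.

Set $V:=\SL{\gamma}\hat p$ and define $w:=V|_\Gamma$. The function $u_0^g-V$ is
harmonic in $\Omega\setminus\gamma$. It is constant on $\gamma$, hence in
$\omega$, and so its flux through $\gamma$ is $\langle\hat p,1\rangle=0$. It is
therefore equal to $u^{g-w}$. This gives
$\Lambda_\gamma(g-w)=\Lambda_0g-\partial_nV$, that is,
$$(\Lambda_\gamma-\Lambda_0)(g-w)=\Lambda_0w-\partial_nV=[\partial_nv]_\Gamma,
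\qquad\text{where }
v:=\begin{cases}u_0^w&\text{in }\Omega,\\ V&\text{outside }\Omega.\end{cases}$$
By \eqref{far}, $v$ vanishes at infinity. Lemma~\ref{lem:SL} shows that
$w\in H(\Gamma)$, that $v=\SL{\Gamma}\hat w$, and that
\begin{equation}
\label{bie}
w=\mathsf R(g-w).
\end{equation}
This proves \eqref{same}.
\end{proof}

\begin{rem}
The trace of \eqref{same} on $\Gamma$ is the factorization
$\mathsf K_\gamma^\Gamma\mathsf K_\Gamma^\gamma=(\Id+\mathsf R)^{-1}\mathsf R$ of
\cite[Theorem~3.1]{MunRam17}, where $\mathsf K_\Gamma^\gamma g=p$ and
$\mathsf K_\gamma^\Gamma p=(\SL{\gamma}\hat p)|_\Gamma$. That result has thus
been reproved as well.
\end{rem}

\subsection{GPST as coefficients at infinity}

\begin{definition}
For $m\geqslant1$, we denote by $Q^m_\curve$ the unique element of $H(\curve)$
which differs from $z^m|_\curve$ by a constant.
\end{definition}

The GPST of the cavity are the brackets between the $Q^m_\gamma$ and their
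conjugates. Since the densities in $\widehat H(\curve)$ annihilate constants,
\eqref{far} becomes, for $q\in H(\curve)$ and large $|z|$:
\begin{equation}
\label{farQ}
\SL{\curve}\hat q(z)=\sum_{m\geqslant1}\frac{\ip{Q^m_\curve}{q}{\curve}}{4\pi m\,z^m}
+\overline{\sum_{m\geqslant1}\frac{\ip{Q^m_\curve}{\bar q}{\curve}}{4\pi m\,z^m}}\,.
\end{equation}
On a large circle, this is a Fourier series. Both sequences of brackets are
therefore determined by the values of $\SL{\curve}\hat q$ near infinity.

\subsection{From the GPST to the conformal mapping}

\begin{theorem}[Munnier and Ramdani, with corrected constants]
\label{thm:main}
For every $m\geqslant1$, we have
\begin{subequations}
\label{munu}
\begin{align}
\mu_m&:=\tfrac12\ip{Q^m_\gamma}{\overline{Q^1_\gamma}}{\gamma}
=\tfrac12\ip{Q^m_\Gamma}{(\Id+\mathsf R)^{-1}\mathsf R\,\overline{Q^1_\Gamma}}{\Gamma},\\
\nu_m&:=\tfrac12\ip{Q^m_\gamma}{Q^1_\gamma}{\gamma}
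=\tfrac12\ip{Q^m_\Gamma}{(\Id+\mathsf R)^{-1}\mathsf R\,Q^1_\Gamma}{\Gamma}.
\end{align}
\end{subequations}
Moreover $\mu_1>0$, and the coefficients of the mapping \eqref{phi} are
\begin{subequations}
\label{formula}
\begin{gather}
a_1=\left(\frac{\mu_1}{2\pi}\right)^{\frac12},\qquad
a_0=\frac{\mu_2}{2\mu_1},\label{a10}\\
a_{-m}=\mu_1^{-\frac m2}\sum_{\alpha\in\mathsf A_m}C_\alpha
\left(\frac{\mu_2}{\mu_1}\right)^{\alpha_0}\nu_1^{\alpha_1}\cdots\nu_m^{\alpha_m},
\qquad m\geqslant1.\label{am}
\end{gather}
\end{subequations}
Here $\mathsf A_m$ is the set of the tuples $\alpha=(\alpha_0,\dots,\alpha_m)$ of
nonnegative integers such that
$$\alpha_0+2\alpha_1+\dots+(m+1)\alpha_m=m+1\qquad\text{and}\qquad\alpha_0\neq m+1,$$
and, with $|\alpha|:=\alpha_0+\dots+\alpha_m$,
\begin{equation}
\label{Calpha}
C_\alpha:=N_\alpha\,\frac{(-1)^{|\alpha|+1}}{2^{\alpha_0}m}\,
\frac{(2\pi)^{\frac m2-(\alpha_1+\dots+\alpha_m)}}{1^{\alpha_1}2^{\alpha_2}\cdots m^{\alpha_m}},
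\qquad
N_\alpha:=\frac{m!}{(m-|\alpha|)!\,\alpha_0!\cdots\alpha_m!}.
\end{equation}
\end{theorem}

The proof goes through the generating functions of the sequences $(\mu_m)$ and
$(\nu_m)$, defined by the brackets on $\gamma$. Recall that $\psi=\phi^{-1}$.

\begin{lemma}
\label{lem:gen}
For large $|z|$, we have
\begin{equation}
\label{gen}
z-a_0-a_1\psi(z)=\sum_{m\geqslant1}\frac{\nu_m}{2\pi m\,z^m}
\qquad\text{and}\qquad
\frac{a_1}{\psi(z)}=\sum_{m\geqslant1}\frac{\mu_m}{2\pi m\,z^m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U:=\psi-1/\overline\psi$ outside $\overline\omega$, and $U:=0$ on
$\overline\omega$. This function is harmonic off $\gamma$. As $\psi$ is a
homeomorphism onto $\{|\zeta|>1\}$ that fixes infinity, $|\psi|$ tends to $1$ at
$\gamma$, and so $|U|=|\psi|-1/|\psi|$ tends to $0$ there. Furthermore,
$|\nabla U|\leqslant2|\psi'|$ outside $\overline\omega$, and for any disk $B$ the
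integral $\int_{B\setminus\overline\omega}|\psi'|^2$ is the area of the bounded
set $\psi(B\setminus\overline\omega)$. Hence $U\in H^1_{\rm loc}(\mathbb R^2)$.

Since $z=\phi(\psi(z))=a_1\psi(z)+a_0+O(|z|^{-1})$, the function
$V:=z-a_0-a_1U$ vanishes at infinity. By Lemma~\ref{lem:SL}, its trace $z-a_0$
belongs to $H(\gamma)$. This trace is thus $Q^1_\gamma$, and
$V=\SL{\gamma}\widehat{Q^1_\gamma}$. Outside $\overline\omega$, the function $V$
is given by \eqref{V}. Identifying its holomorphic and antiholomorphic parts
with those of \eqref{farQ} yields \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:DtN} applies to $g=Q^1_\Gamma$ and $p=Q^1_\gamma$, because
$u_0^g-z$ is constant. Expanding both sides of \eqref{same} by \eqref{farQ}, we
obtain \eqref{munu}.

Next, the relation $a_1\psi(z)=z-a_0+O(|z|^{-1})$ implies that
$$\frac{a_1}{\psi(z)}=\frac{a_1^2}{z}+\frac{a_1^2a_0}{z^2}+O(|z|^{-3}).$$
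By the second identity in \eqref{gen}, $\mu_1=2\pi a_1^2>0$ and
$\mu_2=4\pi a_1^2a_0$, which is \eqref{a10}.

Finally, let $m\geqslant1$. We integrate over a large circle, substitute
$\zeta=\psi(z)$ and integrate by parts (this is Lagrange's inversion):
$$a_{-m}=\frac1{2\pi i}\oint\phi(\zeta)\,\zeta^{m-1}\dd\zeta
=\frac1{2\pi i\,m}\oint z\,(\psi^m)'(z)\dd z
=-\frac1{2\pi i\,m}\oint\psi(z)^m\dd z.$$
We now insert the first identity in \eqref{gen}. Setting $t=1/z$ and writing
$[t^{j}]$ for the coefficient of $t^j$, we get
\begin{equation}
\label{compact}
a_{-m}=-\frac1{m\,a_1^m}\,[t^{m+1}]
\Bigl(1-a_0t-\sum_{k\geqslant1}\frac{\nu_k}{2\pi k}\,t^{k+1}\Bigr)^m.
\end{equation}
In the multinomial expansion of this power, the terms of degree $m+1$ are indexed
by the $\alpha$ such that $\sum_{k=0}^m(k+1)\alpha_k=m+1$ and
$|\alpha|\leqslant m$. Given the first condition, the second one excludes only
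$\alpha_0=m+1$. Therefore
$$a_{-m}=-\frac1{m\,a_1^m}\sum_{\alpha\in\mathsf A_m}(-1)^{|\alpha|}N_\alpha\,
a_0^{\alpha_0}\prod_{k=1}^m\Bigl(\frac{\nu_k}{2\pi k}\Bigr)^{\alpha_k},$$
and substituting \eqref{a10} gives \eqref{am}.
\end{proof}

\begin{rem}
Each $a_k$ is a polynomial in $\mu_1^{\pm\frac12}$, $\mu_2$ and finitely many
$\nu_m$. By \eqref{munu}, the expressions \eqref{formula} are thus analytic
functions of $\mathsf R$ near any exact datum. This stability property, pointed
out in \cite[Section~3.4]{MunRam17}, is not affected by the factors $N_\alpha$.
\end{rem}

%==============================================================================
\section{An exact test case}
\label{sect:EX}
%==============================================================================

For $m=1$ and $m=2$, formula \eqref{am} reads
$$a_{-1}=\frac{\nu_1}{\sqrt{2\pi\mu_1}},\qquad
a_{-2}=\frac{\nu_2}{2\mu_1}-\frac{\mu_2\nu_1}{2\mu_1^2}.$$
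The constants printed in \cite{MunRam17} are those of \eqref{Calpha} with
$N_\alpha$ replaced by $1$. The multiplicities are lost in the last step of the
proof, when a sum over ordered tuples is grouped into monomials. This has no
effect for $m=1$. For $m=2$, we have $\mathsf A_2=\{(1,1,0),(0,0,1)\}$ and
$N_\alpha=2$ for both indices, so that the printed formula returns $a_{-2}/2$.

To see this on a cavity, take
$$\phi(\zeta)=r\left(\zeta+b\,\zeta^{-2}\right),\qquad r>0,\quad0<b<\tfrac12.$$
On $\{|\zeta|\geqslant1\}$, we have
$|\zeta_1^{-2}-\zeta_2^{-2}|\leqslant2|\zeta_1-\zeta_2|$. Hence $\phi$ is
injective there, with nonvanishing derivative, and it is the exterior mapping of
a smooth Jordan curve. Since $r\psi(z)=z-r^3b\,z^{-2}+O(|z|^{-5})$,
Lemma~\ref{lem:gen} gives
$$\mu_1=2\pi r^2,\qquad\mu_2=\nu_1=0,\qquad\nu_2=4\pi r^3b.$$
The integral formulae of \cite[Lemma~3.5]{MunRam17} lead to the same values.
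Formula \eqref{am} then yields $a_{-2}=rb$, as it should, whereas omitting
$N_\alpha$ yields $rb/2$.

\end{document}
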